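\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\title[Topologically slice knots of order two and definite 4-manifolds]{Topologically slice knots of order two and sliceness in definite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We construct a subgroup $\Z^\infty\oplus\Z_2^\infty$ of the smooth concordance group, consisting of topologically slice knots, in which no nonzero element bounds a smooth null-homologous disk in a definite 4-manifold without 2-torsion in its first homology. For the elements of infinite order, the condition on the homology is not needed. In particular, the group of topologically slice knots modulo $0$-bipolar knots contains infinitely many elements of order two.
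\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a compact, connected, oriented, smooth 4-manifold with boundary $S^3$. We say that a knot is \emph{slice in} $V$ if it bounds a smooth disk $\Delta\subset V$ whose class in $H_2(V,\partial V;\Z)$ is zero. The manifold $V$ is \emph{definite} if $|\sigma(V)|=b_2(V)$; this includes $B^4$. We write $\mathcal{C}$ for the smooth concordance group and $\mathcal{T}$ for the subgroup of topologically slice knots.

Sato \cite{sato} found an infinite, linearly independent family in $\mathcal{T}$ none of whose members is slice in a definite 4-manifold. We extend this result in two ways. The conclusion is obtained for all nonzero elements of a subgroup, and the subgroup contains infinitely many elements of order two.

\begin{thm}\label{thm1}
The group $\mathcal{T}$ has a subgroup $\mathcal{F}\oplus\mathcal{A}$, where $\mathcal{F}\cong\Z^\infty$ and $\mathcal{A}\cong\Z_2^\infty$, with the following properties.
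\begin{enumerate}
\item An element of infinite order is not slice in any definite 4-manifold.
\item An element of order two is not slice in any definite 4-manifold $V$ such that $H_1(V;\Z)$ has no 2-torsion.
\end{enumerate}
Moreover, $\mathcal{F}$ is a direct summand of $\mathcal{C}$ generated by knots with Alexander polynomial one.
\end{thm}

Part (1) already contains the main theorem of \cite{sato}. It follows by a short argument from Sato's obstruction and the computations of Kim and Park \cite{kim-park}. The substance of the theorem is part (2). Every homomorphism $\mathcal{C}\to\R$ vanishes on $\mathcal{A}$. So do the invariants $V_k$ used in \cite{sato}, because the knots in $\mathcal{A}$ are rationally slice. We do not know whether the hypothesis on $H_1(V;\Z)$ in (2) can be removed; see the remark in Section~\ref{sec3}.

The closest earlier results are the following. Hedden, Kim and Livingston \cite{hkl} showed that $\mathcal{T}$ contains $\Z_2^\infty$, and Chen \cite{chen} observed that an infinite family of their knots is slice in simply connected definite 4-manifolds of both signs. Daemi, Imori, Sato, Scaduto and Taniguchi \cite{disst} gave instanton obstructions to sliceness in definite 4-manifolds for knots of signature zero. Recently Brod \cite{brod}, building on \cite{kmrs, owens}, proved that infinitely many amphichiral Turk's head knots are not slice in any punctured $\#^m\mathbb{C}P^2$ with its standard smooth structure. Those knots are not topologically slice. To our knowledge, no torsion element of $\mathcal{T}$ had been shown to have even this weaker property.

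Let $U$ be the unknot and $D$ the positively clasped untwisted Whitehead double of the right-handed trefoil. In Section~\ref{sec:knots} we associate a negative amphichiral knot $R_i(J)$ with each knot $J$ and each integer $i\geq1$. The group $\mathcal{A}$ is generated by the knots
$$
K_i:=R_i(D)\#R_i(U).
$$
This way of producing torsion in $\mathcal{T}$ is due to \cite{hkl}, where the pattern has two bands; ours has eight. Part (2) of Theorem~\ref{thm1} comes from the case $P=U$ of the next proposition. Here $\Sigma(P)$ is the double branched cover of $P$, and $d$ is the Heegaard Floer correction term.

\begin{prop}\label{prop1}
Let $S$ be a nonempty finite set of positive integers, and let $K=\#_{i\in S}K_i$. Let $P$ be a knot with determinant one such that $\sigma(P)=0$ and $d(\Sigma(P))\leq0$. If $V$ is negative definite and $H_1(V;\Z)$ has no 2-torsion, then $K\#P$ does not bound a rationally null-homologous smooth disk in $V$.
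\end{prop}

The proof is a lattice embedding argument of the kind used in \cite{brod, kmrs, owens}. We first show that Brod's obstruction holds for every $V$ as above, which answers the question in \cite{brod} of whether it holds for all smooth structures on $\#^m\mathbb{C}P^2$. The knots $R_i(J)$ are chosen so that an embedding satisfying this obstruction must match a band of $R_i(D)$ with a band of $R_i(U)$. Such a matching is then excluded by the inequality $V_0(D\#D^r)>0$.

Our results apply to two related notions. A knot is \emph{$0$-bipolar} if it is slice both in a positive definite and in a negative definite simply connected 4-manifold. Such knots form a subgroup $\mathcal{T}_0\subset\mathcal{T}$, the first term of the bipolar filtration of Cochran, Harvey and Horn \cite{chh}. They proved that $\mathcal{T}/\mathcal{T}_0$ contains $\Z^\infty$, and Chen \cite{chen} found $\Z_2^\infty$ in the next quotient $\mathcal{T}_0/\mathcal{T}_1$. The \emph{kinkiness} $k_\pm(K)$ of Gompf \cite{gompf} is the least number of double points of sign $\pm$ in a generically immersed disk in $B^4$ bounded by $K$. Sato \cite{sato} gave elements of $\mathcal{T}$ of infinite order with both $k_+$ and $k_-$ large. Let $\mathcal{C}_\Delta\subset\mathcal{T}$ be the subgroup of knots with Alexander polynomial one.

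\begin{thm}\label{thm2}
The group $\mathcal{F}\oplus\mathcal{A}$ injects into $\mathcal{T}/\mathcal{T}_0$, and $\mathcal{A}\cong\Z_2^\infty$ injects into $\mathcal{T}/(\mathcal{T}_0+\mathcal{C}_\Delta)$. Every nonzero element of $\mathcal{F}\oplus\mathcal{A}$ satisfies $k_+>0$ and $k_->0$.
\end{thm}

\section{Preliminaries}

This section collects the obstructions that we need, and then constructs the knots $R_i(J)$ and definite fillings of their double branched covers.

We write $K^*$ for the mirror image of $K$, $K^r$ for its reverse, and $-K=(K^*)^r$. Homology has integer coefficients unless indicated otherwise. The \emph{lattice} of a negative definite 4-manifold $X$ is $H_2(X)/\mathrm{Tors}$ with the \emph{negative} of the intersection form. We denote this pairing, and the standard pairing on $\Z^N$, by $\langle\ ,\ \rangle$, and call $\langle x,x\rangle$ the \emph{norm} of $x$. The \emph{support} of $x\in\Z^N$ is the set of positions of its nonzero coordinates.

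\subsection{Correction terms, the $V_0$-invariant and the $\Upsilon$-invariant}

Let $W$ be a negative definite cobordism from $Y_1$ to $Y_2$, where $Y_1$ and $Y_2$ are rational homology spheres. By \cite[Theorem 9.6]{os}, every Spin$^c$ structure $\mathfrak{s}$ on $W$ satisfies
\begin{equation}\label{eq:os}
c_1(\mathfrak{s})^2+b_2(W)\leq 4d(Y_2,\mathfrak{s}|_{Y_2})-4d(Y_1,\mathfrak{s}|_{Y_1}).
\end{equation}
Let $X_n(A)$ denote the trace of $n$-surgery on a knot $A$. For $n>0$, let $\mathfrak{t}_0$ be the restriction to $S^3_n(A)$ of a Spin$^c$ structure on $X_n(A)$ whose Chern class evaluates to $\pm n$ on a generator of $H_2$. The formula of Ni and Wu \cite[Proposition 1.6]{ni-wu} gives
\begin{equation}\label{eq:nw}
d(S^3_n(A),\mathfrak{t}_0)=\frac{n-1}{4}-2V_0(A).
\end{equation}
Here $V_0(A)\geq0$, and $V_0(A)>0$ if $\tau(A)>0$ \cite{hom-wu}. Since $\tau(D)=1$ \cite{hedden}, we have
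\begin{equation}\label{eq:v0}
V_0(D\#D^r)>0.
\end{equation}

The next lemma is a standard consequence of (\ref{eq:os}) and (\ref{eq:nw}).

\begin{lem}\label{lem:trace}
Let $Z$ be a negative definite 4-manifold with $b_1(Z)=0$ whose boundary is an integer homology sphere with $d(\partial Z)\leq0$. Put $N=b_2(Z)$.
\begin{enumerate}
\item The lattice of $Z$ is isometric to $\Z^N$.
\item Suppose that $X_{-n}(A^*)$, where $n>0$, has an orientation-preserving embedding in the interior of $Z$, and that a generator of its second homology is sent to a vector $v\in\{0,\pm1\}^N$. Then $V_0(A)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice is unimodular, and each of its characteristic vectors comes from a Spin$^c$ structure. By (\ref{eq:os}), all characteristic vectors have norm at least $N$. Elkies \cite{elkies} proved that $\Z^N$ is the only positive definite unimodular lattice of rank $N$ with this property. This gives (1).

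For (2), note that $v$ has exactly $n$ nonzero coordinates. Choose $\mathfrak{s}$ so that $c_1(\mathfrak{s})$ corresponds to a vector in $\{\pm1\}^N$ that agrees with $v$ on the support of $v$. Then $c_1(\mathfrak{s})^2=-N$, and $c_1(\mathfrak{s})$ evaluates to $\pm n$ on $v$. The complement $W$ of the trace is a negative definite cobordism from $-S^3_n(A)$ to $\partial Z$, with $b_2(W)=N-1$ and $c_1(\mathfrak{s}|_W)^2=n-N$. Hence (\ref{eq:os}) and (\ref{eq:nw}) give
$$
n-1\leq 4d(\partial Z)+(n-1)-8V_0(A),
$$
and so $V_0(A)=0$.
\end{proof}

The invariant $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{oss} is a homomorphism from $\mathcal{C}$ to the continuous piecewise linear functions on $[0,2]$ that vanish at $0$. The slopes of $\Upsilon_K$ are integers, and it has finitely many singular points. At each point $t$, the jump $\Delta\Upsilon_K'(t)$ of the slope satisfies $\frac t2\Delta\Upsilon'_K(t)\in\Z$. In particular, the singular points are rational.

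\begin{lem}\label{lem:ups}
If $\Upsilon_K$ takes both signs on $[0,1]$, then $K$ is not slice in any definite 4-manifold.
\end{lem}

\begin{proof}
If $K$ is slice in a negative definite 4-manifold, then $V_0(K)=0$ by \cite[Lemmas 1 and 2]{sato}. Equivalently, $\nu^+(K)=0$. By \cite[Proposition 4.7]{oss}, we get $\Upsilon_K(t)\geq-t\nu^+(K)=0$ on $[0,1]$. If $K$ is slice in a positive definite 4-manifold, the same argument applies to $K^*$ and gives $\Upsilon_K\leq0$ on $[0,1]$.
\end{proof}

\subsection{Double branched covers of disks}

When $V$ is a punctured connected sum of standard projective planes, the following lemma is essentially \cite[Theorem 1.1]{kmrs}. The proof below uses only Donaldson's theorem and algebraic topology.

\begin{lem}\label{lem:cover}
Let $V$ be negative definite with $b_2(V)=m$, and assume that $H_1(V)$ has no 2-torsion. Suppose that a knot $K$ bounds a rationally null-homologous smooth disk $\Delta\subset V$. Then $\sigma(K)\geq0$.

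If $\sigma(K)=0$, then $\Sigma(K)$ bounds a negative definite 4-manifold $X$ with $b_1(X)=0$ and $b_2(X)=2m$. The lattice of $X$ contains vectors $x_1,\dots,x_m$ of norm $2$ whose images under any isometric embedding of this lattice in $\Z^N$ have pairwise disjoint supports.
\end{lem}

\begin{proof}
Perform surgery on circles disjoint from $\Delta$ that represent a basis of $H_1(V)/\mathrm{Tors}$. This changes neither the intersection form nor the torsion of $H_1$, and $\Delta$ still has zero intersection number with every class in $H_2$. Thus we may assume that $H_1(V)$ is finite of odd order.

Let $E$ be the exterior of $\Delta$. The map $H_2(V)\to H_2(V,E)\cong\Z$ is intersection with $\Delta$, so it is zero. Therefore $H_2(E)\to H_2(V)$ is onto, and there is an exact sequence
$$
0\to\Z\to H_1(E)\to H_1(V)\to0
$$
in which $\Z$ is generated by a meridian $\mu$. It follows that $H_1(E;\Z_2)\cong\Z_2$, that $\mu$ is an odd element of $H_1(E)/\mathrm{Tors}\cong\Z$, and that $H_2(E;\Z_2)\to H_2(V;\Z_2)$ is onto.

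Let $E_\infty$ and $E_2$ be the infinite cyclic cover and the double cover of $E$. With $\Z_2$ coefficients, Milnor's exact sequence \cite{milnor} reads
$$
H_2(E_\infty)\to H_2(E)\to H_1(E_\infty)\xrightarrow{\,t-1\,}H_1(E_\infty)\to H_1(E)\to\Z_2\to0 .
$$
So $t-1$ is a surjective endomorphism of the finitely generated $\Z_2[t^{\pm1}]$-module $H_1(E_\infty;\Z_2)$, and hence it is bijective. Thus $H_2(E_\infty;\Z_2)\to H_2(E;\Z_2)$ is onto. The map $t^2-1=(t-1)^2$ is also bijective. The corresponding sequence for $E_\infty\to E_2$ then shows that $H_1(E_2;\Z_2)\cong\Z_2$, generated by the preimage of $\mu$.

Let $\pi\colon X\to V$ be the double cover branched along $\Delta$ that extends $E_2\to E$. We have shown that $H_1(X;\Z_2)=0$ and that $\pi_*\colon H_2(X;\Z_2)\to H_2(V;\Z_2)$ is onto. Since $\partial X=\Sigma(K)$ is connected, $b_1(X)=b_3(X)=0$. From $\chi(X)=2\chi(V)-1$ we obtain $b_2(X)=2m$.

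The double cover of $B^4$ branched along a pushed-in Seifert surface for $K$ has signature $\sigma(K)$. The union of this surface and $\Delta$ has self-intersection zero, so the $G$-signature theorem gives
$$
\sigma(X)=2\sigma(V)+\sigma(K)=-2m+\sigma(K).
$$
Hence $\sigma(K)\geq0$, and $X$ is negative definite if $\sigma(K)=0$.

Assume now that $\sigma(K)=0$. By Donaldson's theorem \cite{donaldson}, the lattice of $V$ has an orthonormal basis $u_1,\dots,u_m$. Lift $u_i$ to $H_2(E)$, and let $x_i\in H_2(X)$ be the transfer of this lift. Then $\pi_*x_i=2u_i$, and $\langle x_i,y\rangle=\langle u_i,\pi_*y\rangle$ for all $y\in H_2(X)$. In particular $\langle x_i,x_j\rangle=2\delta_{ij}$. Every class in $H_2(X;\Z_2)$ has an integral lift, since $H_1(X)$ has odd order. As $\pi_*$ is onto modulo $2$, there are classes $y_j\in H_2(X)$ with
$$
\langle x_i,y_j\rangle\equiv\delta_{ij}\pmod 2 .
$$
Two orthogonal vectors of norm $2$ in $\Z^N$ have either disjoint or equal supports, and in the second case they are congruent modulo $2$. The classes $y_j$ rule out the second case for the images of the $x_i$.
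\end{proof}

\begin{remark}
Let $K$ and $V$ be as in Lemma~\ref{lem:cover}, with $\sigma(K)=0$, and let $G$ be any negative definite 4-manifold bounded by $-\Sigma(K)$. Apply Donaldson's theorem to $X\cup G$. The lattice of $G$ embeds in the orthogonal complement of the $x_i$, which is $\langle2\rangle^m\oplus\Z^{b_2(G)}$. Up to orientation, this is the conclusion of \cite[Theorem B]{brod}. So that theorem holds for every smooth structure on $\#^m\mathbb{C}P^2$, and the knots obstructed by it in \cite{brod}, such as $8_{18}$, are not $0$-bipolar.
\end{remark}

\subsection{The knots $R_i(J)$}\label{sec:knots}

Write $S^3=(\R\times\mathbb{C})\cup\{\infty\}$. Let $O$ be the unknot $(\R\times0)\cup\{\infty\}$, and let $\rho$ be the orientation-reversing involution $\rho(x,w)=(-x,-w)$. Consider the intervals
$$
I_1=[1,3],\qquad I_2=[-7,-4],\qquad I_3=[-2,5],\qquad I_4=[-8,6].
$$
Any two of them are nested or disjoint. Let $\alpha_a$ be the semicircle with diameter $I_a$ in the half-plane $\R\times\R_{\geq0}$. The eight arcs $\alpha_a$ and $\rho(\alpha_a)$ are pairwise disjoint; see Figure~\ref{fig}.

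\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.36]
\draw[thick] (-10,0)--(10,0) node[right]{$O$};
\draw (3,0) arc (0:180:1);
\draw (-4,0) arc (0:180:1.5);
\draw (5,0) arc (0:180:3.5);
\draw (6,0) arc (0:180:7);
\draw[dashed] (-3,0) arc (180:360:1);
\draw[dashed] (4,0) arc (180:360:1.5);
\draw[dashed] (-5,0) arc (180:360:3.5);
\draw[dashed] (-6,0) arc (180:360:7);
\fill (0,0) circle (0.15);
\node at (2,1.6) {$\alpha_1$};
\node at (-5.5,2.1) {$\alpha_2$};
\node at (1,4.1) {$\alpha_3$};
\node at (-1,7.6) {$\alpha_4$};
\end{tikzpicture}
\caption{The arcs $\alpha_a$ (solid) and $\rho(\alpha_a)$ (dashed).\label{fig}}
\end{figure}

The double cover of $S^3$ branched along $O$ is given by $(x,w)\mapsto(x,w^2/|w|)$. The preimage of $\alpha_a$ is the round circle $L_a\subset\R\times\R$ with diameter $I_a$. The preimage of $\rho(\alpha_b)$ is the round circle $L'_b\subset\R\times\sqrt{-1}\,\R$ with diameter $-I_b$. The $L_a$ form an unlink, and so do the $L'_b$.

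If $-I_b=[p,q]$, then $L'_b$ crosses the plane $\R\times\R$ at $p$ and $q$, in opposite directions. So we can orient the circles in such a way that $\mathrm{lk}(L_a,L'_b)=\mathbf{1}_{I_a}(q)-\mathbf{1}_{I_a}(p)$, where $\mathbf{1}_{I_a}$ is the indicator function. These linking numbers form the symmetric matrix
\begin{equation}\label{eq:M}
M=(M_{ab})=
\begin{pmatrix}
0&0&1&0\\
0&0&-1&-1\\
1&-1&1&0\\
0&-1&0&-1
\end{pmatrix}.
\end{equation}

For $i\geq1$ and $1\leq a\leq4$, put
$$
n_{i,a}=16i+4a+1.
$$
These integers are odd and at least $21$, and any two of them differ by at least $4$.

By the Montesinos trick \cite{montesinos}, surgery on $O$ along a thin band with core $\alpha_a$ lifts to an integral Dehn surgery on $L_a$. As the number of half twists in the band varies, every integer occurs as the coefficient. Choose the band for which the coefficient is $n_{i,a}$. Then tie a local knot $J$ in this band, using the zero framing, and call the result $\beta_a$. We define $R_i(J)$ to be the result of surgery on $O$ along the eight bands $\beta_a$ and $\rho(\beta_a)$.

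Tying $J$ in a band ties $J$ and $J^r$ in the two halves of the corresponding circle, and does not change the coefficient. The involution $\rho$ lifts to the orientation-reversing map $(x,w)\mapsto(-x,\sqrt{-1}\,w)$, which takes $L_a$ to $L'_a$. Hence, putting $A_J=J\#J^r$, we find that $\Sigma(R_i(J))$ is obtained by surgery on the link with components
\begin{equation}\label{eq:link}
L_a\#A_J\ \text{ with framing } n_{i,a},\qquad
L'_a\#A_J^*\ \text{ with framing } -n_{i,a}.
\end{equation}

\begin{lem}\label{lem:knots}
The link $R_i(J)$ is a knot, and it is isotopic to $-R_i(J)$. The knot $K_i=R_i(D)\#R_i(U)$ is topologically slice and is isotopic to $-K_i$.
\end{lem}

\begin{proof}
Modulo $2$, the linking matrix of (\ref{eq:link}) is $\left(\begin{smallmatrix}I&M\\M&I\end{smallmatrix}\right)$. Its determinant is congruent to $\det(I+M)^2$, and $\det(I+M)=-1$. Thus $\Sigma(R_i(J))$ is a $\Z_2$-homology sphere, and $R_i(J)$ has one component.

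The involution $\rho$ preserves $R_i(J)$. It reverses the orientation of $R_i(J)$, since this knot coincides with $O$ near the origin. So $R_i(J)$ is strongly negative amphichiral. In particular $R_i(J)=-R_i(J)$, and then $K_i=-K_i$.

The knot $R_i(D)$ is obtained from $R_i(U)$ by satellite operations along the meridians of the eight bands, with companion $D$ or its mirror image. These companions have Alexander polynomial one, so they are topologically slice \cite{freedman-quinn}. Satellite operations preserve topological concordance. Hence $K_i$ is topologically concordant to $R_i(U)\#R_i(U)$, which is slice.
\end{proof}

\subsection{A definite filling}\label{sec:filling}

Fix a nonempty finite set $S$ of positive integers, and let $K=\#_{i\in S}K_i$. We use the index set
$$
\mathcal{I}=S\times\{1,2,3,4\}\times\{D,U\}.
$$
For $e=(i,a,J)\in\mathcal{I}$, we call $J$ the \emph{type} of $e$ and put $n_e=n_{i,a}$. We put $M_{ef}=M_{ab}$ if $e=(i,a,J)$ and $f=(i,b,J)$ have the same $i$ and the same type, and $M_{ef}=0$ otherwise. Define a vector $w_e=(w_{e,1},\dots,w_{e,\ell_e})$ of norm $n_e$ by
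$$
w_e=(\underbrace{1,\dots,1}_{n_e})\ \text{ for type } U,\qquad
w_e=(\underbrace{1,\dots,1}_{n_e-8},2,2)\ \text{ for type } D.
$$
Let $s_e\geq13$ be the number of entries of $w_e$ that are equal to $1$.

Take pairwise orthogonal vectors $h_f$ of norm $n_f$ and $E_{e,j}$ of norm $1$, where $e,f\in\mathcal{I}$ and $1\leq j\leq\ell_e$. Let $\Lambda$ be the lattice of integral combinations $\sum z_fh_f+\sum y_{e,j}E_{e,j}$ that satisfy
\begin{equation}\label{eq:lambda}
\sum_fM_{ef}z_f+\sum_jw_{e,j}y_{e,j}=0\qquad\text{for all }e\in\mathcal{I}.
\end{equation}
Its rank is $r=\sum_e\ell_e$. It contains the sublattices
$$
\Lambda_e=\Big\{\sum_jy_jE_{e,j}\ \Big|\ \sum_jw_{e,j}y_j=0\Big\}
$$
and the vectors
$$
v_f=h_f-\sum_eM_{ef}E_{e,1}.
$$

The blow-ups in the next proof correspond to those used to untie a band in \cite{chen, cochran-horn}. We refer to \cite{gompf-stipsicz} for Kirby calculus.

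\begin{lem}\label{lem:filling}
The manifold $\Sigma(K)$ bounds a negative definite 4-manifold $G$ with $H_1(G)=0$ whose lattice is $\Lambda$. For each $f$ of type $D$, the trace $X_{-n}(A_D^*)$ with $n=\langle v_f,v_f\rangle$ has an orientation-preserving embedding in the interior of $G$ that sends a generator of $H_2$ to $v_f$.
\end{lem}

\begin{proof}
It suffices to treat one summand $R_i(J)$ of $K$ and then take the boundary connected sum. Start with the diagram (\ref{eq:link}), and let $e=(i,a,J)$.

The knot $D$ is unknotted by changing one positive crossing of its clasp. If $J=D$, blow up a $(-1)$-framed circle around this crossing in each of the two local knots on $L_a\#A_D$, choosing the circle that has linking number $2$ with the component. This changes both crossings and lowers the framing by $8$. For either $J$, now blow up $s_e$ meridians with framing $-1$. The component has become the round circle $L_a$ with framing $0$, and its linking numbers with the new circles are the entries of $w_e$.

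After doing this for each $a$, replace the $0$-framed unlink $L_1\cup\dots\cup L_4$ by dotted circles. This does not change the boundary, and we let $G$ be the resulting handlebody. Denote the 2-handle attached along $L'_b\#A_J^*$ by $h_{(i,b,J)}$, and those attached along the $(-1)$-framed circles by $E_{e,j}$. Their attaching circles have pairwise linking number zero. The cellular boundary map to the 1-handles is given by the left-hand side of (\ref{eq:lambda}), and it is onto because $w_{e,1}=1$. Hence $H_1(G)=0$, the manifold $G$ is negative definite, and its lattice is $\Lambda$.

Consider the round spheres with diameters $I_a$, and let $H_a$ be their hemispheres on one fixed side of the plane $\R\times\R$. These are disjoint spanning disks for the dotted circles. The circle $L'_b$ meets $H_a$ in one point if $I_a$ contains exactly one endpoint of $-I_b$, that is, if $M_{ab}\neq0$. Otherwise it misses $H_a$. We may assume that the local knots on $L'_b$ lie away from these disks.

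Fix $f=(i,b,J)$. For each $a$ with $M_{ab}\neq0$, slide $h_f$ over the meridian $E_{(i,a,J),1}$ along an arc in $H_a$, so that the two intersection points with $H_a$ cancel. The new 2-handle represents $v_f$. Its attaching circle still has knot type $A_J^*$, because each slide is a band sum with a small unknot that bounds a disk whose interior misses the curve and the band. This circle is disjoint from all the $H_a$, so it does not run over any 1-handle. The union of the 0-handle and this 2-handle, pushed into the interior of $G$, is the required trace.
\end{proof}

\section{Proof of the main theorems}\label{sec3}

We keep the notation of Section~\ref{sec:filling}. We begin with two lemmas on embeddings of $\Lambda$, and then deduce Proposition~\ref{prop1} and the two theorems.

\begin{lem}\label{lem:standard}
Let $\varphi\colon\Lambda\to\Z^N$ be an isometric embedding. Then there are $r$ orthonormal vectors $\eps_{e,j}\in\Z^N$ such that $\varphi(\sum_jy_jE_{e,j})=\sum_jy_j\eps_{e,j}$ on each $\Lambda_e$.
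\end{lem}

\begin{proof}
Fix $e$, and consider the chain of norm $2$ vectors $\varphi(E_{e,j}-E_{e,j+1})$, where $1\leq j<s_e$. The supports of consecutive members share exactly one position. Any two other members are orthogonal. Since the chain has more than three members, some member pairs oddly with exactly one of these two. So they are not congruent modulo $2$, and their supports are disjoint. It follows that there are orthonormal vectors $\eps_{e,1},\dots,\eps_{e,s_e}$ with $\varphi(E_{e,j}-E_{e,j+1})=\eps_{e,j}-\eps_{e,j+1}$.

A vector orthogonal to this chain has the same pairing with each of $\eps_{e,1},\dots,\eps_{e,s_e}$. If it has fewer than $13$ nonzero coordinates, this pairing must be zero. In particular, different chains have disjoint supports.

If $w_{e,j}=2$, put $u_{e,j}=E_{e,j}-E_{e,1}-E_{e,2}\in\Lambda_e$, and define
$$
\eps_{e,j}=\varphi(u_{e,j})+\eps_{e,1}+\eps_{e,2}.
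$$
This vector is orthogonal to every chain and has at most five nonzero coordinates. So it vanishes on the supports of all the chains. The vectors $u_{e,j}$ have norm $3$, and the pairing of two of them is $2$ if they have the same index $e$ and $0$ otherwise. Therefore the new vectors $\eps_{e,j}$ are orthonormal. The lemma follows, since $\Lambda_e$ is generated by the $u_{e,j}$ and the vectors $E_{e,j}-E_{e,j+1}$ with $j<s_e$.
\end{proof}

\begin{lem}\label{lem:main}
Let $\varphi\colon\Lambda\to\Z^{r+2m}$ be an isometric embedding whose image is orthogonal to vectors $x_1,\dots,x_m$ of norm $2$ with pairwise disjoint supports. Then $\varphi(v_f)\in\{0,\pm1\}^{r+2m}$ for some $f$ of type $D$.
\end{lem}

\begin{proof}
Suppose that there is no such $f$.

\smallskip
\emph{Step 1: the equations.}
Take the vectors $\eps_{e,j}$ of Lemma~\ref{lem:standard}, and identify their orthogonal complement with $\Z^{2m}$. Put $W_e=\sum_jw_{e,j}\eps_{e,j}$. A vector orthogonal to all the $\varphi(\Lambda_e)$ is the sum of an integral combination of the $W_e$ and a vector in $\Z^{2m}$. Applying this to $\varphi(v_f)+\sum_eM_{ef}\eps_{e,1}$, we can write
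\begin{equation}\label{eq:vf}
\varphi(v_f)=\sum_e\big(k_{ef}W_e-M_{ef}\eps_{e,1}\big)+c_f,\qquad k_{ef}\in\Z,\quad c_f\in\Z^{2m}.
\end{equation}
Since each $W_e$ has norm $n_e>2$, the $x_i$ lie in $\Z^{2m}$. Their supports divide the $2m$ positions into pairs. As $c_f$ is orthogonal to every $x_i$, its two coordinates in each pair agree up to sign. Hence
\begin{equation}\label{eq:even}
\langle c_f,c_g\rangle\equiv0\pmod2\qquad\text{for all }f,g\in\mathcal{I}.
\end{equation}
Comparing (\ref{eq:vf}) with $\langle v_f,v_g\rangle=n_f\delta_{fg}+\sum_eM_{ef}M_{eg}$, we obtain
\begin{equation}\label{eq:gram}
\sum_e\big(n_ek_{ef}k_{eg}-M_{ef}k_{eg}-M_{eg}k_{ef}\big)+\langle c_f,c_g\rangle=n_f\delta_{fg}.
\end{equation}

\smallskip
\emph{Step 2: the case $f=g$.}
In this case (\ref{eq:gram}) becomes
\begin{equation}\label{eq:diag}
\sum_e\big(n_ek_{ef}^2-2M_{ef}k_{ef}\big)+\langle c_f,c_f\rangle=n_f .
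\end{equation}
All the $n_e$ are odd, so (\ref{eq:even}) gives
\begin{equation}\label{eq:odd}
\sum_ek_{ef}\equiv1\pmod2 .
\end{equation}
The term of (\ref{eq:diag}) indexed by $e$ is at least $(n_e-2)k_{ef}^2$. Recall that $n_e\geq21$, and that $n_e>n_f$ implies $n_e\geq n_f+4$. Thus $k_{ef}=0$ whenever $n_e>n_f$. If $k_{ef}\neq0$ for some $e$ with $n_e=n_f$, then $k_{ef}=\pm1$, and the remaining terms add up to at most $2$. So each $f$ satisfies one of the following.
\begin{itemize}
\item[(A)] We have $k_{ef}=0$ for all $e$ with $n_e\geq n_f$.
\item[(B)] There is exactly one $e$ with $k_{ef}\neq0$. For this $e$ we have $n_e=n_f$, $k_{ef}=\pm1$ and $\langle c_f,c_f\rangle=2M_{ef}k_{ef}$.
\end{itemize}

\smallskip
\emph{Step 3: the eight smallest indices.}
Let $i=\min S$, and say that $(i,a,D)$ and $(i,a,U)$ have \emph{level} $a$. The indices $e$ with $n_e<n_{i,a}$ are exactly those of level less than $a$. We prove by induction on $a$ that each $f$ of level $a$ satisfies
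\begin{equation}\label{eq:claim}
k_{ff}=\pm1,\qquad k_{ef}=0\ \text{ for } e\neq f .
\end{equation}

Assume (\ref{eq:claim}) at all lower levels, and suppose that $f=(i,a,J)$ satisfies (A). For each $g$ of lower level, reducing (\ref{eq:gram}) modulo $2$ gives
\begin{equation}\label{eq:mod2}
k_{gf}+\sum_eM_{eg}k_{ef}\equiv M_{gf}\pmod2,
\end{equation}
where $e$ runs over the indices of level less than $a$. If $a\leq3$, the sum in (\ref{eq:mod2}) vanishes, because the upper left $2\times2$ block of the matrix (\ref{eq:M}) is zero. Then
$$
\sum_gk_{gf}\equiv\sum_{b<a}M_{ba}=0\pmod2,
$$
which contradicts (\ref{eq:odd}). If $a=4$, write $\kappa_b=k_{(i,b,J),f}$. The congruences (\ref{eq:mod2}) for $g=(i,b,J)$ with $b=1,2,3$ are
$$
\kappa_1+\kappa_3\equiv0,\qquad \kappa_2+\kappa_3\equiv1,\qquad \kappa_1+\kappa_2\equiv0 ,
$$
and their sum is $0\equiv1$. Therefore both $f=(i,a,D)$ and $f'=(i,a,U)$ satisfy (B).

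Note that $M_{ff'}=0$. Suppose that $k_{f'f}\neq0$. Then $c_f=0$ by (B), and so
$$
\varphi(v_f)=\pm W_{f'}-\sum_{e\neq f'}M_{ef}\eps_{e,1}.
$$
Since $f'$ has type $U$, all coordinates of this vector lie in $\{0,\pm1\}$, contrary to our assumption. Hence (\ref{eq:claim}) holds for $f$.

Suppose next that $k_{ff'}\neq0$. Then $c_{f'}=0$ by (B), and (\ref{eq:gram}) for the pair $f,f'$ reads $(n_fk_{ff}-M_{ff})k_{ff'}=0$. This is impossible, since $n_f>1$. Hence (\ref{eq:claim}) holds for $f'$ as well, and the induction is complete.

\smallskip
\emph{Step 4: the signs.}
For $f=(i,a,U)$, write $\eta_a=k_{ff}\in\{\pm1\}$ and $c_a=c_f$. By (\ref{eq:claim}), equation (\ref{eq:gram}) reduces to
$$
\langle c_a,c_b\rangle=M_{ab}(\eta_a+\eta_b)\qquad(1\leq a,b\leq4).
$$
Norms are nonnegative, so $M_{33}=1$ and $M_{44}=-1$ force $\eta_3=1$ and $\eta_4=-1$. On the other hand, $M_{22}=0$ gives $c_2=0$. Since $M_{23}$ and $M_{24}$ are nonzero, it follows that $\eta_3=-\eta_2=\eta_4$. This is a contradiction.
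\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Suppose that $K\#P$ bounds such a disk, and put $m=b_2(V)$. By Lemma~\ref{lem:knots}, we have $K=-K$. So $\sigma(K\#P)=0$, and $Y=\Sigma(K)$ admits an orientation-reversing diffeomorphism.

Lemma~\ref{lem:cover} gives a negative definite $X$ with boundary $Y\#\Sigma(P)$, together with vectors $x_1,\dots,x_m$. Lemma~\ref{lem:filling} gives a negative definite $G$ with boundary $Y\cong-Y$. Glue $X$ to $G$ along the complement of a ball in $Y$. The result is an oriented 4-manifold $Z$ whose boundary is the integer homology sphere $\Sigma(P)$. The gluing region is a rational homology ball. Hence $b_1(Z)=0$, $b_2(Z)=r+2m$, the manifold $Z$ is negative definite, and the lattices of $X$ and $G$ embed orthogonally in the lattice of $Z$.

By Lemma~\ref{lem:trace}(1), the lattice of $Z$ is $\Z^{r+2m}$. By Lemma~\ref{lem:cover}, the $x_i$ have disjoint supports in it. Lemma~\ref{lem:main} then provides an index $f$ of type $D$ such that all coordinates of $v_f$ lie in $\{0,\pm1\}$. By Lemma~\ref{lem:filling}, the class $v_f$ is carried by an embedded trace of $A_D^*$. So Lemma~\ref{lem:trace}(2) gives $V_0(A_D)=0$, which contradicts (\ref{eq:v0}).
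\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\mathcal{A}$ be generated by the $K_i$. By Lemma~\ref{lem:knots}, we have $\mathcal{A}\subset\mathcal{T}$ and $2\mathcal{A}=0$. Let $K$ be a nonempty sum of distinct $K_i$, and let $V$ be a definite 4-manifold with no 2-torsion in $H_1(V)$. Since $K=-K$, the knot $K$ is slice in $V$ if and only if it is slice in $-V$. One of these two manifolds is negative definite, so Proposition~\ref{prop1} with $P=U$ shows that $K$ is not slice in $V$. Taking $V=B^4$, we see that the $K_i$ form a basis of $\mathcal{A}\cong\Z_2^\infty$.

We now construct $\mathcal{F}$. For $n\geq2$, let $D_{n,1}$ be the $(n,1)$-cable of $D$; it has Alexander polynomial one. Kim and Park \cite[Theorems B and C]{kim-park} showed that $\Upsilon_{D_{n,1}}(t)$ equals $-nt$ for $t\leq\frac2{n+1}$, and equals $t-2$ for $t$ slightly larger than $\frac2{n+1}$. Following them, consider the homomorphism
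$$
\phi=(\phi_n)_{n\geq2}\colon\mathcal{C}\to\bigoplus_{n\geq2}\Z,\qquad
\phi_n(K)=\frac1{n+1}\,\Delta\Upsilon'_K\Big(\frac2{n+1}\Big).
$$
We have $\phi_n(D_{n,1})=1$, and $\phi_l(D_{n,1})=0$ for $l>n$. So the vectors $\phi(D_{n,1})$ form a basis of the target. Hence the $D_{n,1}$ form a basis of a direct summand of $\mathcal{C}$ on which $\phi$ is injective.

The formula $\lambda(K)=\int_0^1\Upsilon_K(t)\,dt$ defines a homomorphism $\lambda\colon\mathcal{C}\to\Q$. For each $j\geq1$, choose coprime integers $p_j$ and $q_j$ such that $\lambda$ vanishes on
$$
F_j=p_j[D_{2j,1}]+q_j[D_{2j+1,1}].
$$
Each $F_j$ is primitive in the span of $[D_{2j,1}]$ and $[D_{2j+1,1}]$. Thus the $F_j$ generate a direct summand $\mathcal{F}\cong\Z^\infty$ of $\mathcal{C}$, and $\mathcal{F}\subset\mathcal{C}_\Delta\subset\mathcal{T}$. The sum $\mathcal{F}+\mathcal{A}$ is direct and has torsion subgroup $\mathcal{A}$, so the first paragraph proves (2).

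Finally, let $K\in\mathcal{F}\oplus\mathcal{A}$ have infinite order. Since $\Upsilon$ vanishes on torsion, we have $\phi(K)\neq0$ and $\lambda(K)=0$. So $\Upsilon_K$ is a nonzero continuous function on $[0,1]$ with integral zero, and it takes both signs. Now (1) follows from Lemma~\ref{lem:ups}.
\end{proof}

\begin{remark}
Kawauchi \cite{kawauchi} proved that every strongly negative amphichiral knot bounds a smooth disk in a rational homology ball. Hence so does every knot in $\mathcal{A}$. Such a ball is definite, and every disk in it is rationally null-homologous. Therefore Proposition~\ref{prop1} is false without the hypothesis on 2-torsion. This does not decide whether the hypothesis is needed in Theorem~\ref{thm1}(2), where the disk is null-homologous over $\Z$. Our proof uses it only in Lemma~\ref{lem:cover}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1}, a nonzero element $K$ of $\mathcal{F}\oplus\mathcal{A}$ is not slice in any simply connected definite 4-manifold. In particular $K\notin\mathcal{T}_0$. If $k_+(K)$ or $k_-(K)$ were zero, then $K$ would bound an immersed disk whose double points all have the same sign. Blowing them up as in \cite[Lemma 3.4]{cochran-lickorish} would make $K$ slice in a punctured $\#^m\mathbb{C}P^2$ or $\#^m\overline{\mathbb{C}P}{}^2$, which is impossible.

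It remains to show that $K\#P$ is not $0$-bipolar when $K$ is a nonempty sum of distinct $K_i$ and $P$ has Alexander polynomial one. Such a knot $P$ has determinant one and signature zero. If $K\#P$ is $0$-bipolar, then so is its inverse $K\#(-P)$. Since $d(\Sigma(-P))=-d(\Sigma(P))$, we may therefore assume that $d(\Sigma(P))\leq0$. This contradicts Proposition~\ref{prop1}.
\end{proof}

\end{document}
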